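# A short proof of the Spaltenstein–Lusztig parametrization of two-dimensional Springer fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spaltenstein, in the finite case, and Lusztig, in the affine case, parametrized the components of certain two-dimensional Springer fibres by subgraphs of type $D$ of the Coxeter graph. We give one elementary proof for all cases. It constructs every component from a single copy of $\mathbf P^1\times\mathbf P^1$, using the Bruhat decomposition and the Springer fibres of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra of type $D_n$ ($n\ge6$), $E_7$ or $E_8$. We treat two cases together.

- *Finite case:* $\mathcal B$ is the variety of Borel subalgebras of $\mathfrak g$, and $x\in\mathfrak g$ is nilpotent.
- *Affine case:* $\mathcal B$ is the ind-variety of Iwahori subalgebras of $\mathfrak g((\epsilon))$, and $x\in\mathfrak g((\epsilon))$ is regular semisimple and topologically nilpotent.

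The Springer fibre $\mathcal B_x=\{u\in\mathcal B:x\in u\}$ is a union of irreducible projective varieties of equal dimension [S, KL88], its *components*. **Throughout, $\dim\mathcal B_x=2$.**

Let $W$ be the finite or affine Weyl group, with generators $s_i$ ($i\in I$) and length function $\ell$. Its Coxeter graph $\Gamma$ is a tree. Write $i\sim j$ for adjacent vertices and $i\perp j$ for distinct non-adjacent ones. Let $\delta(u,v)\in W$ be the relative position of $u,v\in\mathcal B$. For components $X,X'$, let $\gamma(X,X')$ be the generic value of $\delta$ on $X\times X'$.

A *fork* $F=(\{p,q\};j_1,\dots,j_r)$, with $r\ge0$, consists of distinct vertices such that $p\perp q$ and, if $r\geq1$,
$$p\sim j_1,\qquad q\sim j_1,\qquad j_1\sim j_2\sim\dots\sim j_r .$$
It spans a subgraph of type $D_{r+2}$. We call $\{p,q\}$ its *base* and put
$$w_F=s_{j_r}\cdots s_{j_1}\,s_ps_q\,s_{j_1}\cdots s_{j_r}.$$
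The only commutation or braid move that applies to this word is the exchange of $s_p$ and $s_q$. By Tits's solution of the word problem, the word is reduced and $w_F$ has exactly two reduced expressions. In particular, $w_F$ determines $F$.

Two leaves of $\Gamma$ with a common neighbour are *twins*. A pair $p\perp q$ is *admissible* if $p,q$ are not twins. Let $\Gamma_2$ be the set of forks with admissible base. In the notation of [L], $F$ is the pair $(J,J!)=(\{p,q,j_1,\dots,j_r\},\{p,q\})$, and $w_F=w_{J,J!}$.

**Theorem.** *Let $\dim\mathcal B_x=2$. If $\mathfrak g$ has type $D_n$, assume also that $x=y$ (finite case) or $x\in y+\epsilon\mathfrak g[[\epsilon]]$ (affine case), where $y\in\mathfrak g$ is a distinguished nilpotent element with two-dimensional Springer fibre. Then for each component $X$ there is a unique $F\in\Gamma_2$ with $\gamma(X,X)=w_F$. The map $X\mapsto F$ is a bijection from the set of components onto $\Gamma_2$.*

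This contains [L, Theorem 2.9]. There, in the affine case, $x$ is induced from such a $y$ in the sense of [KL88, §8], so it is a generic element of $y+\epsilon\mathfrak g[[\epsilon]]$. We do not need genericity.

### Previous work

The finite case is due to Spaltenstein [S]. The affine case is due to Lusztig [L], whose proof is the only one I know. It has two parts.

Injectivity rests on a bijection between a certain subset $W_2\subset W$ and $\Gamma_2\times\Gamma_2$. In type $E$ this is deduced from work of Bremke–Fan [BF] and Green–Xu [GX] on elements of $a$-value 2. In type $D$ it is stated to follow by an argument similar to that of [GX].

Surjectivity is proved by counting components. Type $E$ uses the finite or affine Springer representation and an explicit submodule of the symmetric square of the reflection representation. Finite type $D$ uses the known number of components. Affine type $D$ uses a lower bound coming from Yun's perverse filtration [Y].

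### What is new

The proof below needs no classification of $W_2$, no Kazhdan–Lusztig theory, no cohomology and no count of components. An invertible operation $T_j$ constructs the components directly, which gives surjectivity. Injectivity reduces to showing that the components $\mathbf P^1\times\mathbf P^1$ are linked by these operations, and that two such operations commute.

Several tools have precedents. Lines in Springer fibres and reduction to rank two are classical [St, S], and $T_j$ is a geometric form of the star operation of [KL79]. Versions of Lemma 3 and of parts of Lemma 1 occur in [L, §2]. Slides occur combinatorially in [GX] and [L, 1.11], and the word argument in Proposition 5 is in the spirit of [F]. All of these tools are proved here in the form needed.

## 2. Lines and quadrics

We use two standard facts about flag varieties.

**Residues.** For $J\subsetneq I$, a *$J$-residue* is the set of $u\in\mathcal B$ contained in a given parabolic or parahoric subalgebra of type $J$. It is the flag variety of the reductive quotient of that subalgebra. If it meets $\mathcal B_x$, the intersection is the Springer fibre of the nilpotent image of $x$ in this quotient. This fibre is a product over the connected components of $J$.

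An *$i$-line* will mean an $\{i\}$-residue **contained in $\mathcal B_x$**. For $i\perp k$, a *quadric of type $\{i,k\}$* is an $\{i,k\}$-residue **contained in $\mathcal B_x$**. A quadric is isomorphic to $\mathbf P^1\times\mathbf P^1$, so it is a component.

A Springer fibre of type $A_1$ is a point or a line. One of type $A_2$ is a point, or two lines of different types meeting in one point, or the whole three-dimensional flag variety.

**Galleries.** Let $w=s_{i_1}\cdots s_{i_m}$ be reduced. Then $\delta(u,v)=w$ if and only if there is a *gallery* $u=u_0,\dots,u_m=v$ in which $u_{t-1},u_t$ are distinct points of one $\{i_t\}$-residue. Each $u_t$ contains the subalgebra $u\cap v$, since such a gallery lies in an apartment and crosses no wall twice. So if $u,v\in\mathcal B_x$, all the $u_t$ lie in $\mathcal B_x$, and $u_{t-1},u_t$ lie on an $i_t$-line.

**Lemma 1.**

(a) *If $i\sim j$, every $i$-line meets exactly one $j$-line, and in exactly one point.*

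(b) *For $u,v\in\mathcal B_x$, no reduced expression of $\delta(u,v)$ has three consecutive letters $s_is_js_i$.*

(c) *If a $J$-residue contains a quadric, and $m\perp j$ for all $j\in J$, then the residue meets no $m$-line.*

*Proof.* (a) The Springer fibre in the $\{i,j\}$-residue containing the line is neither a point nor three-dimensional.

(b) We would have $i\sim j$, and the gallery would give a $j$-line meeting two different $i$-lines.

(c) Otherwise the Springer fibre in the surrounding $(J\cup\{m\})$-residue would contain the product of a quadric and a line, which has dimension 3. ∎

Call a component *$i$-ruled* if it is a union of $i$-lines. If $X$ is $i$-ruled and $j\sim i$, define
$$T_jX=\text{the union of all $j$-lines that meet $X$}.$$

**Lemma 2.** *Let $X$ be an $i$-ruled component and let $j\sim i$.*

(a) *$T_jX$ is a $j$-ruled component, and $T_iT_jX=X$.*

(b) *If $X$ is a quadric of type $\{i,k\}$ and $j\perp k$, then $T_jX$ is a quadric of type $\{j,k\}$.*

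(c) *If in addition $l\sim k$, $l\perp i$ and $l\perp j$, then $T_lT_jX=T_jT_lX$.*

*Proof.* (a) Let $\pi_i$ be the $\mathbf P^1$-bundle projection whose fibres are the $\{i\}$-residues. The union of all $j$-lines is closed, being the complement of $\pi_j^{-1}\pi_j(\mathcal B\setminus\mathcal B_x)$. Let $C$ be its intersection with $X$.

By Lemma 1(a), the proper map $C\to\pi_i(X)$ is bijective, so $C$ is an irreducible curve. By the same lemma, $\pi_j$ is injective on $C$. Thus $T_jX=\pi_j^{-1}\pi_j(C)$ is an irreducible projective surface in $\mathcal B_x$, hence a component. Each of its $j$-lines meets only one $i$-line, and that line lies in $X$. So $T_iT_jX=X$.

(b) In the $\{i,j,k\}$-residue containing $X$, the Springer fibre is $(L_i\cup L_j)\times L_k$, where each $L$ is a line of the indicated type. Here $X=L_i\times L_k$ and $T_jX=L_j\times L_k$.

(c) In the $\{i,j,k,l\}$-residue containing $X$, the Springer fibre is $(L_i\cup L_j)\times(L_k\cup L_l)$. Both sides equal $L_j\times L_l$. ∎

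Recall that $i$ is a *left descent* of $w$ if $\ell(s_iw)<\ell(w)$.

**Lemma 3.** *Let $w=\gamma(X,X')$.*

(a) *We have $\ell(w)\ge2$, and $X$ is $i$-ruled if and only if $i$ is a left descent of $w$.*

(b) *If $w$ has a reduced expression $s_is_j\cdots$ with $i\sim j$, then $\gamma(T_jX,X')=s_iw$.*

*Proof.* Fix a general $o\in X'$. The Schubert cell $\{u:\delta(u,o)=w\}$ has dimension $\ell(w)$ and meets $X$ in a dense open set $U$. Hence $\ell(w)\geq2$, and $\delta(u,o)\le w$ for all $u\in X$.

(a) If $i$ is a left descent, every point of $U$ lies on an $i$-line. The irreducible set $\pi_i^{-1}\pi_i(X)$ therefore lies in $\mathcal B_x$, and so equals $X$. If $i$ is not a left descent and $u\in U$, the other points of the $\{i\}$-residue of $u$ are in position $s_iw>w$ to $o$. So they are not in $X$.

(b) For $u\in U$, take the gallery $u,u_1,u_2,\dots,o$ of the given expression. The $j$-line through $u_1,u_2$ is the one that meets the $i$-line through $u$. All its points except $u_2$ are in position $s_iw$ to $o$. All but finitely many $i$-lines of $X$ meet $U$, so this accounts for all but finitely many $j$-lines of $T_jX$. ∎

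## 3. Every component comes from a quadric

Let $Q$ be a quadric of type $\{p,q\}$ and let $F=(\{p,q\};j_1,\dots,j_r)$ be a fork. Lemma 2(a) gives components
$$X_0=Q,\qquad X_t=T_{j_t}X_{t-1}\quad(1\le t\le r).$$
Put $X(Q,F)=X_r$.

**Proposition 4.**

(a) *If $X=X(Q,F)$, then $\gamma(X,X)=w_F$.*

(b) *Every component has the form $X(Q,F)$. In particular, $\mathcal B_x$ contains a quadric.*

*Proof.* (a) This is clear for $r=0$, so let $r\ge1$. Take a general point $u_r\in X_r$. For $t=r,\dots,1$, let $u_{t-1}$ be the point where the $j_t$-line through $u_t$ meets $X_{t-1}$.

We claim that $u_t\ne u_{t-1}$. For $t=r$ this holds because $u_r$ is general. For $t<r$, the point $u_t$ lies on a $j_{t+1}$-line. The point $u_{t-1}$ does not, by Lemma 1(c), because it lies in the $\{p,q,j_1,\dots,j_{t-1}\}$-residue containing $Q$.

Construct $v_r,\dots,v_0$ in the same way from a second general point. If $u_0,v_0$ lay on a common $p$-line or $q$-line, repeated use of Lemma 1(a) would put $u_r,v_r$ on a common $j_r$-line. This is false for general points, so $\delta(u_0,v_0)=s_ps_q$. Concatenating gives a gallery from $u_r$ to $v_r$ for the reduced word defining $w_F$.

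(b) Fix a component $X'$ and use induction on the length of $\gamma(X,X')$. Take a reduced expression $s_is_j\cdots$ of this element. If $i\perp j$, then $X$ is both $i$-ruled and $j$-ruled. It then contains an $\{i,j\}$-residue, so it is a quadric.

Let $i\sim j$. By Lemma 3(b) and induction, $T_jX=X(Q,F)$ for some $Q$ and $F$. By Lemma 2(a), $X=T_iX(Q,F)$. Since $X(Q,F)$ is $j$-ruled, part (a) and Lemma 3(a) show that $j$ is a left descent of $w_F$.

- If $r=0$, we may take $j=p$. Either $i\perp q$, and $X$ is a quadric by Lemma 2(b), or $i\sim q$, and $X$ comes from the fork $(\{p,q\};i)$.
- If $r\ge1$, then $j=j_r$. If $i$ is not a vertex of $F$, then $X$ comes from the fork obtained by appending $i$ to $F$. Otherwise $i=j_{r-1}$ (or $i\in\{p,q\}$ when $r=1$), and $X=T_iT_{j_r}X_{r-1}=X_{r-1}$. ∎

## 4. The quadrics

A *slide* replaces a pair $i\perp k$ by a pair $j\perp k$ with $j\sim i$. By Lemma 2, $T_j$ is then a bijection from the quadrics of type $\{i,k\}$ to those of type $\{j,k\}$. We call this operation on quadrics a slide as well. Slides are reversible and a pair of twins has no slide, so slides preserve admissibility.

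**Proposition 5.** *A quadric $Q$ of admissible type can be carried to any quadric $Q'$ by slides.*

*Proof.* Let $Q$ have type $\{p,q\}$, and use induction on the length of $w=\gamma(Q,Q')$. By Lemma 3(a), $w=s_ps_qz_0$ with $\ell(w)=2+\ell(z_0)$. If $z_0=1$, a general point of $Q'$ lies in the residue $Q$, so $Q=Q'$. Assume $z_0\ne1$.

Let $j$ be a left descent of $z_0$, so $j\notin\{p,q\}$. A gallery for $s_ps_qs_j\cdots$ gives a $j$-line meeting $Q$. By Lemma 1(c), $j$ is adjacent to $p$ or $q$. Suppose it is adjacent to only one, say $p$. Then $w=s_ps_js_q\cdots$, and Lemma 3(b) lets us apply the induction hypothesis to the slide $T_jQ$.

It remains to rule out the case in which every left descent of $z_0$ is adjacent to both $p$ and $q$. Since $\Gamma$ is a tree, $z_0$ then has exactly one left descent. For as long as $z_{t-1}$ has exactly one left descent, call it $j_t$ and put $z_t=s_{j_t}z_{t-1}$. The process stops at some $r\ge1$, with
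$$w=s_ps_qs_{j_1}\cdots s_{j_r}z_r$$
and lengths adding.

For $1\le t\le r$, any left descent $m$ of $z_t$ is adjacent to $j_t$, as otherwise it would be a second left descent of $z_{t-1}$. By Lemma 1(b), $m\ne j_{t-1}$ if $t>1$, and $m\notin\{p,q\}$ if $t=1$. Since $\Gamma$ is a tree, $(\{p,q\};j_1,\dots,j_r)$ is a fork.

If $z_r=1$, then $w^{-1}=s_{j_r}\cdots s_{j_1}s_ps_q$ has only one left descent. This contradicts Lemma 3(a), because $w^{-1}=\gamma(Q',Q)$ and $Q'$ has two rulings. So $z_r$ has two distinct left descents $p',q'$. The vertices $p,q,j_1,\dots,j_r,p',q'$ then span a graph of affine type $D$ in which $p,q$ are twins. Proper subgraphs of $\Gamma$ have finite type, so this graph is $\Gamma$. This contradicts the admissibility of $\{p,q\}$. ∎

**Proposition 6.** *Suppose that some quadric has admissible type. Then there is exactly one quadric of each admissible type, and there are no other quadrics.*

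*Proof.* By Proposition 5, all quadrics are linked by slides and have admissible type.

The graph $\Gamma$ consists of a path $1,2,\dots,N$ with one extra leaf $c'$ attached at each branch point $c$. No two branch points are adjacent; in affine type $D_n$ this is the condition $n\ge6$. For a vertex $i$, let $\bar i$ be the nearest vertex of the path. Let $i^-$ (for $i\neq1$) and $i^+$ (for $i\ne N$) be the neighbours of $i$ in the directions of $1$ and $N$. They lie on the path.

If $i\perp k$, then $\bar i\ne\bar k$. We write the pair as $(i,k)$ with $\bar i<\bar k$. A slide changes $\bar i$ or $\bar k$ by at most one, so it respects this order. Call a slide *outward* if it replaces $i$ by $i^-$ or $k$ by $k^+$. Every slide is outward or the inverse of an outward slide. Outward slides decrease
$$h(i,k)=\operatorname{dist}(1,i)+\operatorname{dist}(k,N).$$
We make two observations.

1. *Every admissible pair $(i,k)\ne(1,N)$ has an outward slide.* By symmetry assume $i\ne1$. We can slide $i$ to $i^-$ unless $i^-\sim k$. As $i^-\le\bar i<\bar k$, this exception forces $(i,k)=(c',c+1)$ for a branch point $c$. Admissibility then gives $c+1\neq N$, so we can slide $k$ to $c+2$.

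2. *If both outward slides of $(i,k)$ exist, then $i^-\perp k^+$.* Indeed $i^-\le\bar i<\bar k\le k^+$. If $i^-\sim k^+$, then $i^-=\bar i$ and $k^+=\bar k$. So $i$ and $k$ are extra leaves at adjacent branch points, which is impossible.

By (1), sliding a quadric $Q$ outward for as long as possible ends at a quadric $\nu(Q)$ of type $(1,N)$. The result does not depend on the choices, by the usual diamond argument. Namely, if $Q$ has two outward slides $Q_1,Q_2$, these have a common outward slide $Q_3$ by (2) and Lemma 2(c). Induction on $h$ then gives $\nu(Q_1)=\nu(Q_3)=\nu(Q_2)$.

Thus $\nu$ is unchanged by slides, so it is constant. It fixes each quadric of type $(1,N)$, so there is exactly one quadric of that type. By (1), every admissible pair is linked to $(1,N)$ by slides. Since slides give bijections on quadrics, there is exactly one quadric of each admissible type. ∎

## 5. Proof of the theorem

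We first check that some quadric has admissible type. In type $E$ there are no twins, so Proposition 4(b) suffices.

In type $D_n$, Proposition 4(b) gives a quadric in the finite Springer fibre $\mathcal B_y$. Suppose its type is the pair of twins of the finite graph. Then $y\in\mathfrak{so}_{2n}$ lies in the nilradical of the stabilizer of an isotropic flag $V_1\subset\dots\subset V_{n-2}$. Hence $yV_{n-2}^\perp\subset V_{n-2}$, and $y$ has $m\ge(n+2)-(n-2)=4$ Jordan blocks. As $y$ is distinguished, their sizes $\lambda_1>\dots>\lambda_m$ are distinct and odd [CM, §8.2]. The standard dimension formulas ([S], [CM, §6.1]) give
$$2\dim\mathcal B_y=\dim\mathfrak g^y-n=\sum_{t=1}^m\Big((t-1)\lambda_t-\tfrac12\Big)\ge5+6+3-2=12,$$
contrary to $\dim\mathcal B_y=2$. So this quadric has admissible type.

In the affine case, $\mathcal B_y$ is the intersection of $\mathcal B_x$ with the residue defined by $\mathfrak g[[\epsilon]]$. A pair that is admissible in the finite graph is admissible in the affine graph, so the same quadric serves.

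By Proposition 6, the quadrics of $\mathcal B_x$ are $Q_{p,q}$, one for each admissible pair $\{p,q\}$. By Proposition 4, the components are exactly the surfaces
$$X_F=T_{j_r}\cdots T_{j_1}Q_{p,q},\qquad F=(\{p,q\};j_1,\dots,j_r)\in\Gamma_2,$$
and $\gamma(X_F,X_F)=w_F$. Since $w_F$ determines $F$, the theorem follows. ∎
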